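\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\upm}{u_{PM}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lse}{lse}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Posterior means under non-Gaussian noise]{On posterior mean estimators under non-Gaussian noise, convex variational models, and Hamilton--Jacobi equations}
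\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Gaussian noise, the posterior mean for a log-concave prior minimizes the data fidelity term plus a convex regularization term. We determine all smooth, strictly convex, nondegenerate pixelwise data fidelity terms with this property. They are the exponential families, written in the natural parameter, whose variance is log-convex in that parameter. The property also holds, with any linear forward operator, for every infinitely divisible exponential family, including Poisson and Gamma noise, and for Wishart noise. For infinitely divisible noise, it says that the solution of a nonlocal viscous Hamilton--Jacobi equation agrees at each time with a solution of the first-order equation with convex initial data. The proof rests on a sharp Brascamp--Lieb type inequality in which the Hessian is evaluated at a single point, the barycenter. This inequality also gives error bounds that are valid in every dimension. For every design, data set and log-concave prior, the posterior covariance in Poisson regression is at most the inverse Fisher information at the posterior mean. In logistic regression it is at most $4.85$ times that matrix.
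\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An image can be reconstructed from noisy data by minimizing an energy or by averaging over a posterior distribution. Convex energies come with a mature theory of stability and of algorithms, while the posterior mean has the smallest mean squared error. For Gaussian noise and log-concave priors one need not choose, because the posterior mean is itself the minimizer of a convex energy with the same data fidelity term. The noise in low-light imaging, tomography and radar is not Gaussian. This paper determines the noise models for which the same conclusion holds.

Let $u\in\Rn$ be the unknown image and $x\in\Rn$ the data, or a sufficient statistic of the data. When the noise belongs to an exponential family, the data fidelity term is $tH(u)-\ip{x}{u}$, where $H$ is convex and $t>0$ is an exposure time or a number of observations. For a convex regularization term $J$ and a temperature $\epsilon>0$, the maximum a posteriori (MAP) and posterior mean (PM) estimates are
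\begin{equation}\label{eq:map}
u_{MAP}(x,t)\in\argmin_u\left\{tH(u)-\ip{x}{u}+J(u)\right\}
\end{equation}
and
\begin{equation}\label{eq:pm}
\upm(x,t,\epsilon)=\frac{\int u\,e^{-(tH(u)-\ip{x}{u}+J(u))/\epsilon}\,du}{\int e^{-(tH(u)-\ip{x}{u}+J(u))/\epsilon}\,du}.
\end{equation}
Gaussian noise corresponds to $H(u)=\frac12|u|^2$. As a running example, one may take photon counts $x_i$, log-intensities $u_i$, the function $H(u)=\sum_ie^{u_i}$, and the total variation of $u$ for $J$. We ask whether there is a \emph{convex} function $R$, independent of $x$, such that
\begin{equation}\label{eq:question}
\upm(x,t,\epsilon)=\argmin_u\left\{tH(u)-\ip{x}{u}+R(u)\right\}.
\end{equation}

For Gaussian noise the answer is known. Louchet and Moisan \cite{LM} treated total variation priors, and Gribonval \cite{G} and Gribonval and Machart \cite{GM} treated general priors. Darbon and Langlois \cite{DL} obtained a formula for $R$ from the solution of a viscous Hamilton--Jacobi (HJ) equation, together with optimal bounds on the posterior variance. They point out that their results depend on the Gaussian data fidelity term, and they leave non-Gaussian and non-additive noise aside.

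Several works go beyond Gaussian noise. Gribonval and Nikolova \cite{GN} proved that, for certain exponential families, the posterior mean is the proximal mapping of a possibly nonconvex function. They leave the question of convexity to further work, and they ask whether Poisson denoising admits a representation with the Kullback--Leibler data fidelity term. Hurault et al.\ \cite{HKLP} wrote a class of denoisers for Poisson inverse problems as Bregman proximal mappings, again of nonconvex functions. Darbon, Meng and Resmerita \cite{DMR} connected the MAP estimate \eqref{eq:map} to first-order HJ equations. To our knowledge, the convexity question \eqref{eq:question} has remained open.

There is only one candidate for $R$, and a short computation shows that it is convex if and only if the posterior covariance satisfies, for all data,
\begin{equation}\label{eq:intro_cov}
\Cov(u)^{-1}\succeq\frac t\epsilon\,\nabla^2H(\upm).
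\end{equation}
The Brascamp--Lieb inequality \cite{BL} bounds the covariance by the posterior \emph{average} of $\frac\epsilon t(\nabla^2H)^{-1}$. This proves \eqref{eq:intro_cov} when $\nabla^2H$ is constant. For Poisson noise the average is always too large, and it can be infinite. The bound \eqref{eq:intro_cov} also becomes false if $\upm$ is replaced by $u_{MAP}$ (Example~\ref{ex:gamma}). Thus a different inequality is needed.

\subsection{Contributions}
We prove \eqref{eq:intro_cov} in Theorem~\ref{thm:cov} for every convex $J$, under a condition on $H$ that we call having a \emph{log-convex Hessian}. The condition holds for the cumulant generating function of every infinitely divisible distribution and for $-\ln\det$, and it is preserved by linear forward operators. Theorem~\ref{thm:main} deduces that \eqref{eq:question} holds with the smooth convex function $R=K_\epsilon^*(\cdot,t)-tH$, where $K_\epsilon$ is the scaled logarithm of the denominator in \eqref{eq:pm}. For Poisson noise, this represents the posterior mean of the log-intensity through the Kullback--Leibler data fidelity term and a convex function of the log-intensity.

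Theorem~\ref{thm:class} is a converse. It starts from an arbitrary smooth, strictly convex and nondegenerate pixelwise data fidelity term, with no exponential family assumed. It shows that a convex representation exists for all log-concave priors exactly when the data fidelity term has the form $h(u)-T(x)u+c(x)$ with $\ln h''$ convex.

Proposition~\ref{prop:bounds} derives bounds on the mean squared error and on the posterior probability of every convex set, as well as a stability estimate. Binomial noise is excluded by Theorem~\ref{thm:class}. Nevertheless, Theorem~\ref{thm:logit} shows that \eqref{eq:intro_cov} holds for logistic regression up to the factor $e^{1+\gamma}<4.85$, where $\gamma$ is Euler's constant. These results place no restriction on the dimension, the sample size or the design.

The proof of Theorem~\ref{thm:cov} averages two independent samples of the posterior distribution. Given their average, their difference has an even and uniformly log-concave distribution. The relevant potential is not jointly convex in the average and the difference, so Pr\'ekopa's theorem does not apply. We show that its lack of convexity is compensated, with no loss in the constant, by the Poincar\'e inequality for odd functions. Iteration and the central limit theorem complete the proof. The use of evenness in the $L^2$ method is due to Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}; see \cite{CR,CE} for related Brascamp--Lieb inequalities and concavity principles for even functions. Doubling arguments, often followed by the central limit theorem, are a classical route to Gaussian extremality \cite{Lieb,GeN}. In our setting the prior has no symmetry, and evenness is created by the doubling.

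\subsection{Organization}
Section~\ref{sec:background} collects the known results that we use. Section~\ref{sec:connections} contains the connections to HJ equations, the covariance inequality, the convex representation and the classification. Section~\ref{sec:properties} contains the error bounds. The longer proofs are in Appendices~\ref{app:cov}--\ref{app:logit}.

\section{Background}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite. The set of proper, convex and lower semicontinuous functions on $\Rn$ is $\Gamma_0(\Rn)$, and $f^*$ is the Fenchel--Legendre transform of $f$. We denote the digamma function by $\psi=\Gamma'/\Gamma$.

\begin{defn}[Bregman divergences]
For a differentiable function $f$ we set $D_f(v,u)=f(v)-f(u)-\ip{\nabla f(u)}{v-u}$.
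\end{defn}

\begin{defn}[Log-concave measures]\label{def:logconcave}
A nonzero finite measure on $\Rn$ is log-concave if it has a density $e^{-V}$, with $V$ convex, on the affine hull of its support.
\end{defn}

Marginals of log-concave functions are log-concave \cite{P}. Convolutions and nonzero weak limits of log-concave measures are log-concave \cite{B74,B75}. An integrable log-concave function with positive integral is bounded by $Ce^{-c|u|}$ for some $c,C>0$.

\begin{defn}[Log-Laplace transforms]\label{def:laplace}
Let $V$ be a finite convex function on a nonempty open convex set $D$. Its log-Laplace transform is $\Lambda(x)=\ln\int_De^{\ip xu-V(u)}\,du$.
\end{defn}

The domain of $\Lambda$ is open by the exponential bound above. Suppose that it is nonempty. Then $\Lambda$ is smooth there, and $\nabla\Lambda(x)$ and $\nabla^2\Lambda(x)$ are the mean and covariance of the density proportional to $e^{\ip xu-V(u)}$. Moreover, $\nabla\Lambda$ is a diffeomorphism from $\dom\Lambda$ onto $D$, and its inverse is $\nabla\Lambda^*$ (\cite{BN}, Chapters 8 and 9).

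\begin{defn}[Weighted Laplacians]\label{def:L}
Let $\rho$ be a probability measure on $\Rn$ with density proportional to $e^{-W}$, where $W$ is smooth. Its weighted Laplacian is $L\varphi=\Delta\varphi-\ip{\nabla W}{\nabla\varphi}$.
\end{defn}

Suppose that $\nabla^2W\succeq\kappa I$ for some $\kappa>0$. We use the following facts.
\begin{enumerate}
\item[(B1)] The set $\{L\varphi:\varphi\in C_c^\infty(\Rn)\}$ is dense in the space of mean-zero functions in $L^2(\rho)$ \cite{CFM}.
\item[(B2)] For $\varphi\in C_c^\infty(\Rn)$ and smooth $f$, integration by parts gives
\[
\E_\rho[fL\varphi]=-\E_\rho\ip{\nabla f}{\nabla\varphi},\qquad
\E_\rho(L\varphi)^2=\E_\rho\|\nabla^2\varphi\|_{HS}^2+\E_\rho\ip{\nabla^2W\nabla\varphi}{\nabla\varphi}.
\]
\item[(B3)] Every $g\in C_c^\infty(\Rn)$ satisfies $\kappa\Var_\rho(g)\leqslant\E_\rho|\nabla g|^2$ (\cite{BL}, Theorem 4.1).
\end{enumerate}

\section{Connections between posterior mean estimators, convex variational models and Hamilton--Jacobi equations}\label{sec:connections}

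\subsection{Set-up}
Throughout, $\Omega\subset\Rn$ is a nonempty open convex set.

\begin{defn}[Log-convex Hessians]
A smooth function $H\colon\Omega\to\R$ has a log-convex Hessian if, for all $a,b\in\Omega$ and $p,q\in\Rn$,
\begin{equation}\label{eq:LC}
2\ip{\nabla^2H\big(\tfrac{a+b}2\big)p}{q}\leqslant\ip{\nabla^2H(a)p}{p}+\ip{\nabla^2H(b)q}{q}.
\end{equation}
\end{defn}

Taking $q=0$ shows that such a function is convex. Condition \eqref{eq:LC} holds for convex quadratic functions. It is preserved by sums, positive multiples and composition with affine maps.

Recall that the cumulant generating function of an infinitely divisible distribution on $\Rn$ is given on its domain by the L\'evy--Khintchine formula
\begin{equation}\label{eq:LK}
H(u)=\ip{\beta}{u}+\frac12\ip{Su}{u}+\int\left(e^{\ip zu}-1-\ip zu\mathbf 1_{|z|\leqslant1}\right)\Pi(dz),
\end{equation}
where $\beta\in\Rn$, $S\succeq0$ and $\int\min(1,|z|^2)\,\Pi(dz)<+\infty$ (\cite{Sato}, Theorem 25.17). The Gaussian, Poisson, compound Poisson, negative binomial, Gamma and inverse Gaussian distributions are of this type.

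\begin{lem}\label{lem:examples}
The following functions have log-convex Hessians.
\begin{enumerate}
\item[(i)] A smooth function $h$ on an open interval with $h''>0$ and $\ln h''$ convex.
\item[(ii)] The function \eqref{eq:LK}, on the interior of its domain.
\item[(iii)] The function $-\ln\det$ on the cone of positive definite matrices.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $h''(\frac{a+b}2)\leqslant\sqrt{h''(a)h''(b)}$. In part (ii), we have $\nabla^2H(u)=S+\int zz^Te^{\ip zu}\,\Pi(dz)$. It suffices to integrate the inequality $2rs\leqslant r^2+s^2$ with $r=e^{\ip za/2}\ip zp$ and $s=e^{\ip zb/2}\ip zq$.

In part (iii), the Hessian at $u$ is the bilinear form $\tr(u^{-1}pu^{-1}q)$. It is invariant under a simultaneous congruence of $u$, $p$ and $q$, so we may assume that $a$ and $b$ are diagonal. With $m_i=(a_i+b_i)/2\geqslant\sqrt{a_ib_i}$, we get
\[
2\sum_{i,j}\frac{p_{ij}q_{ij}}{m_im_j}\leqslant\sum_{i,j}\frac{p_{ij}^2}{a_ia_j}+\sum_{i,j}\frac{q_{ij}^2}{b_ib_j}.\qedhere
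\]
\end{proof}

Fix $t>0$ and $\epsilon>0$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The function $H\colon\Omega\to\R$ has a log-convex Hessian.
\item[(A2)] $J\in\Gamma_0(\Rn)$, and the set $D=\Omega\cap\inter(\dom J)$ is nonempty.
\item[(A3)] The set $X_t$ of points $x\in\Rn$ at which
\begin{equation}\label{eq:K}
K_\epsilon(x,t)=\epsilon\ln\int_De^{(\ip xu-tH(u)-J(u))/\epsilon}\,du
\end{equation}
is finite is nonempty.
\end{enumerate}
Assumption (A3) only says that the posterior distribution exists for some data. The prior may be improper or nonsmooth, and it may contain hard constraints. For $x\in X_t$, the symbols $\mathbb P$, $\E$ and $\Cov$ refer to the posterior distribution, whose density is proportional to the integrand in \eqref{eq:K}. By the facts following Definition~\ref{def:laplace},
\begin{equation}\label{eq:derivatives}
\nabla_xK_\epsilon(x,t)=\upm(x,t,\epsilon),\qquad \epsilon\nabla_x^2K_\epsilon(x,t)=\Cov(u),
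\end{equation}
and $x\mapsto\upm(x,t,\epsilon)$ is a diffeomorphism from $X_t$ onto $D$.

\subsection{Connections to viscous Hamilton--Jacobi equations}
For infinitely divisible noise, the viscous HJ equation of \cite{DL} acquires a nonlocal term. This is a direct computation, and we record it in order to interpret the main theorem.

\begin{prop}\label{prop:viscous}
Let $H$ be given by \eqref{eq:LK} on $\Omega$, and let $J$ satisfy (A2). In the interior of the set $\{(x,t):t>0,\ K_\epsilon(x,t)<+\infty\}$, the function $K=K_\epsilon$ satisfies
\begin{equation}\label{eq:viscous}
\begin{split}
\frac{\partial K}{\partial t}&+\ip\beta{\nabla_xK}+\frac12\ip{S\nabla_xK}{\nabla_xK}+\frac\epsilon2\tr(S\nabla_x^2K)\\
&+\int\left(e^{(K(x+\epsilon z,t)-K(x,t))/\epsilon}-1-\ip z{\nabla_xK}\mathbf 1_{|z|\leqslant1}\right)\Pi(dz)=0.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
At an interior point, $H(u)$ is integrable and $\partial K/\partial t=-\E[H(u)]$. The integrand in \eqref{eq:LK} is at least $-\mathbf 1_{|z|>1}$, so Tonelli's theorem allows us to take the expectation inside the integral. It remains to use \eqref{eq:derivatives} and $\E e^{\ip zu}=e^{(K(x+\epsilon z,t)-K(x,t))/\epsilon}$.
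\end{proof}

Formally, \eqref{eq:viscous} becomes $\partial K/\partial t+H(\nabla_xK)=0$ as $\epsilon\to0$. We show next that the two equations are also related at every positive $\epsilon$.

\subsection{Connections to first-order Hamilton--Jacobi equations}
We say that a random vector is \emph{$H$-log-concave} if it takes values in $\Omega$ and has a density $e^{-H-G}$ there, for some convex function $G\colon\Omega\to\R\cup\{+\infty\}$. The following theorem is the basis of the paper.

\begin{thm}[A Brascamp--Lieb inequality at the barycenter]\label{thm:cov}
Suppose that $H$ satisfies (A1), and let $U$ be an $H$-log-concave random vector.
\begin{enumerate}
\item[(i)] If $U'$ is an independent copy of $U$, then $(U+U')/2$ is $2H$-log-concave.
\item[(ii)] The covariance of $U$ satisfies
\begin{equation}\label{eq:cov}
\Cov(U)^{-1}\succeq\nabla^2H(\E U).
\end{equation}
\end{enumerate}
\end{thm}

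\begin{proof}
See Appendix~\ref{app:cov}.
\end{proof}

\begin{thm}[Convex representation of the posterior mean]\label{thm:main}
Suppose that (A1)--(A3) hold. Then the function
\begin{equation}\label{eq:R}
R_\epsilon(u,t)=K_\epsilon^*(u,t)-tH(u)
\end{equation}
is smooth and convex in $u\in D$, and the following statements hold.
\begin{enumerate}
\item[(i)] For every $x\in X_t$,
\[
\upm(x,t,\epsilon)=\argmin_{u\in D}\left\{tH(u)-\ip xu+R_\epsilon(u,t)\right\}.
\]
\item[(ii)] The Hopf formula
\[
\widetilde K(x,s)=\sup_{u\in D}\left\{\ip xu-sH(u)-R_\epsilon(u,t)\right\}
\]
is a concave maximization problem for every $s\geqslant0$, and $\widetilde K(x,t)=K_\epsilon(x,t)$ for $x\in X_t$. In a neighborhood of $X_t\times\{t\}$, the function $\widetilde K$ is smooth and solves the first-order HJ equation $\partial\widetilde K/\partial s+H(\nabla_x\widetilde K)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
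Every point of $D$ is of the form $\upm(x,t,\epsilon)$ with $x\in X_t$. The posterior distribution at $x$ is $\frac t\epsilon H$-log-concave. Hence \eqref{eq:derivatives} and Theorem~\ref{thm:cov}(ii) give
\[
\nabla_u^2K_\epsilon^*(\upm,t)=\left(\nabla_x^2K_\epsilon(x,t)\right)^{-1}=\epsilon\Cov(u)^{-1}\succeq t\nabla^2H(\upm).
\]
This proves that $R_\epsilon(\cdot,t)$ is convex.

The objective function in (i) is $K_\epsilon^*(u,t)-\ip xu$. It is strictly convex on $D$, and its gradient vanishes at $\upm$. This proves (i), and also the identity $\widetilde K(x,t)=K_\epsilon(x,t)$.

The objective function in (ii) is concave because $H$ and $R_\epsilon(\cdot,t)$ are convex, and its Hessian is invertible when $s=t$. By the implicit function theorem, it has a critical point $u(x,s)$ that depends smoothly on $(x,s)$ near each point of $X_t\times\{t\}$. This point is a maximizer by concavity. Therefore $\nabla_x\widetilde K=u(x,s)$ and $\partial\widetilde K/\partial s=-H(u(x,s))$.
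\end{proof}

\begin{rem}
Formula \eqref{eq:R} is forced up to an additive constant, since the optimality condition in (i) prescribes the gradient of the regularization term on all of $D$. The formula comes from Legendre duality, as in the Gaussian case \cite{DL}. The new assertion is its convexity.
\end{rem}

\begin{example}[One Poisson pixel]\label{ex:gamma}
Let $n=1$, $H(u)=e^u$, $J=0$ and $t=\epsilon=1$. For $x>0$ we have $K_1(x,1)=\ln\Gamma(x)$, so the posterior mean is $\psi(x)$ and the posterior variance is $\psi'(x)$. Inequality \eqref{eq:cov} reduces to the known inequality $\psi'(x)e^{\psi(x)}\leqslant1$ \cite{EGP}. Since
\[
\psi'(x)e^{\psi(x)}=1-\frac1{24x^2}+O(x^{-3}),
\]
the constant in \eqref{eq:cov} is optimal for Poisson noise. The Brascamp--Lieb bound is $\E e^{-u}$, which equals $1/(x-1)$ for $x>1$ and is infinite for $x\leqslant1$. The inverse Hessian at $u_{MAP}=\ln x$ is $1/x$, which is strictly smaller than $\psi'(x)$.
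\end{example}

\begin{example}[Imaging and covariance models]
Theorem~\ref{thm:main} applies to each of the following models, with any convex $J$ satisfying (A2) and (A3).
\begin{enumerate}
\item[(a)] \emph{Photon counting.} The count $x_i$ is Poisson with mean $te^{u_i}$, and $H(u)=\sum_ie^{u_i}$. Up to a function of $x$, the data fidelity term is the Kullback--Leibler divergence between $x$ and $(te^{u_i})_i$.
\item[(b)] \emph{Transmission tomography.} The unknown $u$ is the attenuation map, and the count $N_j$ on the $j$th ray is Poisson with mean $tI_je^{-\ip{a_j}u}$. Here $H(u)=\sum_jI_je^{-\ip{a_j}u}$ and $x=-\sum_jN_ja_j$. The vectors $a_j$ are arbitrary and need not span $\Rn$.
\item[(c)] \emph{Speckle.} The value $x_i$ is a sum of $t$ independent exponential variables with mean $-1/u_i$, and $H(u)=-\sum_i\ln(-u_i)$.
\item[(d)] \emph{Gaussian graphical models.} The unknown $u$ is the precision matrix of $t$ independent centered Gaussian vectors $w_j$. Here $H(u)=-\frac12\ln\det u$ and $x=-\frac12\sum_jw_jw_j^T$.
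\end{enumerate}
\end{example}

\subsection{Classification of the noise models}
We now drop the assumption that the noise belongs to an exponential family. Let $I$ and $Y$ be open intervals, and let $\ell\colon I\times Y\to\R$ be a smooth function with
\begin{equation}\label{eq:nondeg}
\partial_u^2\ell(u,x)>0\quad\text{and}\quad\partial_u\partial_x\ell(u,x)\neq0\qquad\text{on }I\times Y.
\end{equation}
The data fidelity term for an image with $n$ pixels is $F(u,x)=\sum_{i=1}^n\ell(u_i,x_i)$. As usual, data fidelity terms for counts are taken to be defined for real $x_i$. We call $J\in\Gamma_0(\Rn)$ \emph{admissible} if its domain has nonempty interior and lies in a compact subset of $I^n$. In this subsection, $\upm(x)$ is the mean of the density proportional to $e^{-(F(\cdot,x)+J)/\epsilon}$.

\begin{thm}[Classification]\label{thm:class}
Let $\ell$ satisfy \eqref{eq:nondeg}, and fix $\epsilon>0$. The following statements are equivalent.
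\begin{enumerate}
\item[(i)] For every $n$ and every admissible $J$, there is a proper convex function $R\colon I^n\to\R\cup\{+\infty\}$ such that $\upm(x)$ minimizes $F(\cdot,x)+R$ for every $x\in Y^n$.
\item[(ii)] There are smooth functions $h$, $T$ and $c$ such that
\[
\ell(u,x)=h(u)-T(x)u+c(x)\quad\text{and}\quad\ln h''\text{ is convex on }I.
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:class}.
\end{proof}

\begin{rem}
For additive noise, $\ell(u,x)=W(x-u)$, condition (ii) forces $W$ to be quadratic. This parallels a result of \cite{GN} for the quadratic data fidelity term. Poisson noise satisfies (ii) in the log-intensity, where $\ell=e^u-xu$, and violates it in the intensity, where $\ell=u-x\ln u$. Binomial noise belongs to an exponential family with $h(u)=N\ln(1+e^u)$, but it violates (ii) because $\ln h''$ is strictly concave.
\end{rem}

\section{Properties of posterior mean estimators}\label{sec:properties}

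\subsection{Bound and monotonicity properties}
When $\epsilon=1$, the matrix $t\nabla^2H(u)$ is the Fisher information of the model at $u$. Its inverse gives the usual asymptotic error bars, and $tD_H$ is the Kullback--Leibler divergence between two distributions of the model. The next proposition shows that both give rigorous bounds when they are centered at the posterior mean.

\begin{prop}\label{prop:bounds}
Suppose that (A1)--(A3) hold. Let $x\in X_t$ and write $\bar u=\upm(x,t,\epsilon)$.
\begin{enumerate}
\item[(i)] (Mean squared error) We have $\Cov(u)^{-1}\succeq\frac t\epsilon\nabla^2H(\bar u)$. In particular,
\[
\E\ip{\nabla^2H(\bar u)(u-\bar u)}{u-\bar u}\leqslant\frac{n\epsilon}t.
\]
\item[(ii)] (Convex hypotheses) Every convex Borel set $C\subset D$ satisfies
\[
\mathbb P(u\in C)\leqslant\exp\left(-\frac t\epsilon\inf_{v\in C}D_H(v,\bar u)\right).
\]
\item[(iii)] (Stability) If $x'\in X_t$ and $\bar u'=\upm(x',t,\epsilon)$, then
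\[
t\ip{\nabla H(\bar u)-\nabla H(\bar u')}{\bar u-\bar u'}\leqslant\ip{x-x'}{\bar u-\bar u'}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Proof of (i): The matrix inequality is Theorem~\ref{thm:cov}(ii). Multiply it by $\Cov(u)$ and take the trace.

Proof of (ii): We omit the argument $t$ of $K_\epsilon$ and $R_\epsilon$. Assume that $\mathbb P(u\in C)>0$, and let $v=\E[u\mid u\in C]$. This point belongs to $C$ by convexity. Set $x'=\nabla K_\epsilon^*(v)$. By Jensen's inequality,
\[
K_\epsilon(x')-K_\epsilon(x)=\epsilon\ln\E e^{\ip{x'-x}u/\epsilon}\geqslant\epsilon\ln\mathbb P(u\in C)+\ip{x'-x}v.
\]
Since $K_\epsilon(x')=\ip{x'}v-K_\epsilon^*(v)$, we obtain
\[
-\epsilon\ln\mathbb P(u\in C)\geqslant K_\epsilon^*(v)+K_\epsilon(x)-\ip xv=D_{K_\epsilon^*}(v,\bar u)=tD_H(v,\bar u)+D_{R_\epsilon}(v,\bar u).
\]
The last term is nonnegative by Theorem~\ref{thm:main}.

Proof of (iii): We have $x=t\nabla H(\bar u)+\nabla R_\epsilon(\bar u)$, and likewise for $x'$. The claim follows from the monotonicity of $\nabla R_\epsilon$.
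\end{proof}

\begin{rem}
The Kannan--Lov\'asz--Simonovits conjecture, proved in the recent preprints \cite{BKL,SZ}, states that every log-concave probability density satisfies $\Var(f)\leqslant C\,\E\ip{\Cov(u)\nabla f}{\nabla f}$ for locally Lipschitz $f$, with a universal constant $C$. When $\nabla^2H(\bar u)$ is invertible, it extends part (i) to nonlinear features of the image:
\[
\Var(f)\leqslant\frac{C\epsilon}t\,\E\ip{\nabla^2H(\bar u)^{-1}\nabla f}{\nabla f}.
\]
No other statement in this paper depends on \cite{BKL,SZ}.
\end{rem}

\subsection{Binomial and multinomial noise}
For binomial noise, the covariance bound fails with constant one. It still holds with a constant that does not depend on the dimension. For $\eta\in\R^k$, let $\lse(\eta)=\ln\sum_{i=1}^ke^{\eta_i}$.

Consider a multinomial logit model whose $j$th observation has $N_j>0$ trials, $k_j$ categories, and the vector of linear predictors $\eta_j(u)=A_ju+c_j\in\R^{k_j}$. The observed counts enter the log-likelihood through an affine function of $u$. For a log-concave prior, the posterior density is therefore
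\begin{equation}\label{eq:logit_post}
\exp\Big(-\sum_jN_j\lse(\eta_j(u))-G(u)\Big)\qquad\text{with }G\in\Gamma_0(\Rn).
\end{equation}

\begin{thm}[Logistic regression]\label{thm:logit}
Let $\bar u$ be the mean of a probability density of the form \eqref{eq:logit_post}. Then
\begin{equation}\label{eq:logit}
\Cov(u)^{-1}\succeq\sum_j\exp\left(\psi(N_j)-\frac{k_j-1}{N_j}\right)A_j^T\,\nabla^2\lse(\eta_j(\bar u))\,A_j.
\end{equation}
In particular, consider logistic regression with arbitrary covariates $a_j\in\Rn$, arbitrary binary responses, and any log-concave prior density for which the posterior distribution exists. With $p_j=1/(1+e^{-\ip{a_j}{\bar u}})$, we have
\begin{equation}\label{eq:binary}
\sum_jp_j(1-p_j)\,a_ja_j^T\preceq e^{1+\gamma}\Cov(u)^{-1}.
\end{equation}
The constant $e^{1+\gamma}<4.85$ cannot be replaced by a number smaller than $\pi^2/4$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:logit}.
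\end{proof}

The left-hand side of \eqref{eq:binary} is the Fisher information at the posterior mean. When this matrix is invertible, the posterior standard deviation of every linear function of $u$ is thus at most $2.21$ times the standard error computed from it. For fixed $k_j$, the weight in \eqref{eq:logit} is $N_j+O(1)$ as $N_j\to+\infty$, so the constant tends to one as all the numbers of trials grow.

\section{Conclusion}

The representation of posterior means by convex variational models extends from Gaussian noise to every exponential family whose cumulant generating function has a log-convex Hessian. This class contains all infinitely divisible families and is closed under linear forward operators. Among pixelwise data fidelity terms satisfying \eqref{eq:nondeg}, there are no other examples. The underlying inequality shows that the inverse Fisher information at the posterior mean bounds the posterior covariance for all data. The bound holds with constant one in Poisson regression and with a universal constant in logistic regression.

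Some questions remain open. For vector-valued pixels we have shown that \eqref{eq:LC} is sufficient, but not that it is necessary. The classification does not cover nonsmooth data fidelity terms. The best constant in \eqref{eq:binary} is only known to lie between $\pi^2/4$ and $e^{1+\gamma}$. Finally, as in the Gaussian case, $R_\epsilon$ is defined through a high-dimensional integral, and our results do not provide a fast way to evaluate it.

\appendix

\section{Proof of Theorem~\ref{thm:cov}}\label{app:cov}

We begin with a pointwise version of part (i) for smooth potentials.

\begin{lem}\label{lem:smooth}
Let $V\in C^\infty(\Rn)$ have a bounded Hessian, and suppose that $V(u)\geqslant c|u|^2-C$ for some $c,C>0$. Let $m\in\Rn$, and let $Q$ be a positive definite matrix such that
\begin{equation}\label{eq:hyp}
\ip{\nabla^2V(m+w)p}p+\ip{\nabla^2V(m-w)q}q\geqslant2\ip{Qp}q\qquad\text{for all }w,p,q\in\Rn.
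\end{equation}
Then the function
\[
\Phi(y)=-\ln\int_{\Rn}e^{-V(y+w)-V(y-w)}\,dw
\]
is twice continuously differentiable, and $\nabla^2\Phi(m)\succeq2Q$.
\end{lem}

\begin{proof}
The assumptions on $V$ allow us to differentiate twice under the integral sign. After a linear change of variables we may assume that $Q=I$. Set
\[
W(w)=V(m+w)+V(m-w),\qquad B_\pm(w)=\nabla^2V(m\pm w).
\]
Let $\rho$ be the probability measure with density proportional to $e^{-W}$, and let $L$ be its weighted Laplacian. The function $W$ is even. Taking $p=q$ in \eqref{eq:hyp} gives
\begin{equation}\label{eq:Wconvex}
\nabla^2W=B_++B_-\succeq2I.
\end{equation}

Fix $\xi\in\Rn$, and let $f(w)=\ip{\nabla V(m+w)+\nabla V(m-w)}\xi$. This function is even, it belongs to $L^2(\rho)$, and $\nabla f=(B_+-B_-)\xi$. Differentiating $\Phi$ twice gives
\begin{equation}\label{eq:second}
\ip{\nabla^2\Phi(m)\xi}\xi=\E_\rho\ip{(B_++B_-)\xi}\xi-\Var_\rho(f).
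\end{equation}

Let $\delta>0$. By (B1), there is $\varphi\in C_c^\infty(\Rn)$ with $\E_\rho(f-\E_\rho f-L\varphi)^2\leqslant\delta$. Replacing $\varphi$ by its even part does not increase this error, because $f$ and $W$ are even. We may thus assume that the vector field $v=\nabla\varphi$ is odd. Expanding the square and using (B2), we find
\[
\delta\geqslant\Var_\rho(f)+2\E_\rho\ip{(B_+-B_-)\xi}v+\E_\rho\ip{(B_++B_-)v}v+\E_\rho\|\nabla v\|_{HS}^2.
\]
Substituting this in \eqref{eq:second} and collecting the terms in $B_+$ and $B_-$ gives
\begin{equation}\label{eq:collect}
\begin{split}
\ip{\nabla^2\Phi(m)\xi}\xi\geqslant{}&\E_\rho\big[\ip{B_+(\xi+v)}{\xi+v}+\ip{B_-(\xi-v)}{\xi-v}\big]\\
&+\E_\rho\|\nabla v\|_{HS}^2-\delta.
\end{split}
\end{equation}
By \eqref{eq:hyp} with $p=\xi+v$ and $q=\xi-v$, the expression in square brackets is at least $2|\xi|^2-2|v|^2$. Each component of $v$ is odd, and so has mean zero under $\rho$. Hence \eqref{eq:Wconvex} and (B3) give
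\[
\E_\rho\|\nabla v\|_{HS}^2\geqslant2\E_\rho|v|^2.
\]
The two terms in $\E_\rho|v|^2$ cancel, and the right-hand side of \eqref{eq:collect} is at least $2|\xi|^2-\delta$. Letting $\delta\to0$ proves the lemma.
\end{proof}

\medskip\noindent
Proof of Theorem~\ref{thm:cov}(i): Let $g=e^{-H-G}\mathbf 1_\Omega$ be the density of $U$. We extend $G$ by $+\infty$ outside $\Omega$ and replace it by its lower semicontinuous hull. This changes $g$ only on a null set, so we may assume that $G\in\Gamma_0(\Rn)$. The density of $(U+U')/2$ is $2^ne^{-\Phi}$, where
\[
\Phi(m)=-\ln\int_{\Rn}g(m+w)\,g(m-w)\,dw.
\]
We have $\Phi>-\infty$ because $g$ is bounded and integrable. It remains to prove that $\Phi-2H$ is convex on $\Omega$. This statement does not depend on the normalization of $g$.

\smallskip
Step 1. Suppose first that $\nabla^2H\succeq\alpha I$ on $\Omega$ for some $\alpha>0$, and that $\dom G$ lies in a compact convex set $C_0\subset\Omega$. Choose a compact convex set $C_1\subset\Omega$ with $C_0\subset\inter C_1$. We approximate $H+G$ by
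\[
V_k=\widetilde H+kP+G_k,
\]
where the three terms are defined as follows.

The function $\widetilde H\in C_c^\infty(\Rn)$ is equal to $H$ in a neighborhood of $C_1$.

To define $P$, note that $C_0$ is the intersection of the closed balls that contain it. By compactness, finitely many of these balls, with centers $c_j$ and radii $r_j$, have an intersection disjoint from the boundary of $C_1$. This intersection is convex, so it lies in $\inter C_1$. Let $\chi\colon\R\to\R$ be smooth and convex, zero on $(-\infty,0]$, affine on $[1,+\infty)$, and such that $\chi'>0$ on $(0,+\infty)$. Set
\[
P(u)=\sum_j\chi\left(|u-c_j|^2-r_j^2\right).
\]
Then $P$ is smooth, convex and nonnegative, vanishes on $C_0$, grows quadratically and has a bounded Hessian. Outside $\inter C_1$, the function $\max_j(|u-c_j|^2-r_j^2)$ is bounded below by some $\eta>0$. Therefore $\nabla^2P\succeq2\chi'(\eta)I$ there.

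Finally, $G_k$ is the Moreau envelope $\inf_y\{G(y)+\frac k2|\cdot-y|^2\}$, convolved with a smooth even probability density supported in the ball of radius $1/k$. It is smooth, and $0\preceq\nabla^2G_k\preceq kI$. The convolution increases the envelope by at most $1/(2k)$. Hence $G_k\to G$ pointwise, and $G_k\geqslant\min G$.

Each $V_k$ has a bounded Hessian and grows quadratically. Moreover, $\nabla^2V_k\succeq\nabla^2H$ on $C_1$ and $\nabla^2V_k\succeq M_kI$ outside $C_1$, where $M_k\to+\infty$. Take $k$ so large that
\[
M_k\geqslant\alpha\quad\text{and}\quad\sqrt{\alpha M_k}\geqslant\max_{C_1}\|\nabla^2H\|_{op}.
\]
We claim that $V_k$ satisfies \eqref{eq:hyp} for every $m\in C_1$, with $Q=\nabla^2H(m)$. If $m+w$ and $m-w$ both lie in $C_1$, this follows from \eqref{eq:LC}. If $m+w\notin C_1$, the left-hand side of \eqref{eq:hyp} is at least
\[
M_k|p|^2+\alpha|q|^2\geqslant2\sqrt{\alpha M_k}\,|p||q|\geqslant2\ip{Qp}q.
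\]
The case $m-w\notin C_1$ is symmetric.

Let $\Phi_k$ be the function associated with $V_k$ in Lemma~\ref{lem:smooth}. That lemma shows that $\Phi_k-2H$ is convex on $C_1$. The functions $e^{-V_k}$ converge pointwise to $g$, and they are dominated by the bounded integrable function $e^{-\widetilde H-P-\min G}$. Thus $\Phi_k(m)\to\Phi(m)$ for every $m$, and $\Phi-2H$ is convex on $C_1$. Since $\Phi=+\infty$ outside $C_0$, the function $\Phi-2H$ is convex on $\Omega$.

\smallskip
Step 2. In the general case, let $C^{(j)}$ be compact convex sets that increase to $\Omega$ and meet $\dom G$. Let $H^{(j)}=H+|\cdot|^2/(2j)$, which satisfies \eqref{eq:LC}. Let $G^{(j)}$ be equal to $G$ on $C^{(j)}$ and to $+\infty$ elsewhere. Step 1 applies to the pair $(H^{(j)},G^{(j)})$, so the corresponding function $\Phi^{(j)}-2H^{(j)}$ is convex. The functions $e^{-H^{(j)}-G^{(j)}}$ increase to $g$. By monotone convergence, $\Phi^{(j)}-2H^{(j)}\to\Phi-2H$ pointwise on $\Omega$, and the limit is convex. \qed

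\medskip\noindent
Proof of Theorem~\ref{thm:cov}(ii): The vector $U$ has a log-concave density. Hence its mean $\bar u$ exists and lies in $\Omega$, and its covariance $\Sigma$ is finite and positive definite. Let $U_1,U_2,\dots$ be independent copies of $U$, and let $N$ range over the powers of two. Positive multiples of $H$ satisfy (A1), so part (i) and induction show that $N^{-1}\sum_{i=1}^NU_i$ is $NH$-log-concave. The vector $Z_N=N^{-1/2}\sum_{i=1}^N(U_i-\bar u)$ therefore has, on $\sqrt N(\Omega-\bar u)$, a density of the form
\[
\exp\left(-NH(\bar u+z/\sqrt N)-G_N(z)\right)\qquad\text{with }G_N\text{ convex}.
\]

Fix $\delta>0$, set $Q=\nabla^2H(\bar u)-\delta I$, and let $B$ be the closed unit ball. The Hessian of $z\mapsto NH(\bar u+z/\sqrt N)$ is $\nabla^2H(\bar u+z/\sqrt N)$, which is at least $Q$ on $B$ for large $N$. For such $N$, the measure
\[
\mathbf 1_B(z)\,e^{\frac12\ip{Qz}z}\,\mathbb P(Z_N\in dz)
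\]
is log-concave. By the central limit theorem, these measures converge weakly to a positive multiple of
\[
\mathbf 1_B(z)\,e^{-\frac12\ip{(\Sigma^{-1}-Q)z}z}\,dz.
\]
The limit is log-concave, and so $\Sigma^{-1}\succeq Q$. Letting $\delta\to0$ gives \eqref{eq:cov}. \qed

\section{Proof of Theorem~\ref{thm:class}}\label{app:class}

Suppose that (ii) holds. The function $H(u)=\sum_ih(u_i)$ satisfies (A1) on $\Omega=I^n$ by Lemma~\ref{lem:examples}(i). An admissible $J$ satisfies (A2), and (A3) holds with $X_1=\Rn$. Statement (i) follows from Theorem~\ref{thm:main}, applied with $t=1$ and the data $(T(x_i))_i$. We take $R=R_\epsilon(\cdot,1)$ on $D$ and $R=+\infty$ elsewhere.

Now suppose that (i) holds. We prove (ii) in three steps.

\smallskip
Step 1. The optimality condition in (i) is $-\nabla_uF(\upm(x),x)\in\partial R(\upm(x))$. Since $\partial R$ is monotone, all $x,x'\in Y^n$ satisfy
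\begin{equation}\label{eq:M}
\ip{\nabla_uF(\upm(x),x)-\nabla_uF(\upm(x'),x')}{\upm(x)-\upm(x')}\leqslant0.
\end{equation}
This inequality does not involve $R$. It is preserved under weak convergence of priors supported in a fixed compact subset of $I^n$. A log-concave prior on a compact segment of $I^n$ is the weak limit of its convolutions with the uniform distributions on small balls, and these convolutions have densities $e^{-J/\epsilon}$ with $J$ admissible. Therefore \eqref{eq:M} also holds for log-concave priors on segments.

\smallskip
Step 2. We show that $\partial_x\partial_u^2\ell=0$. Fix $a\in I$ and $x_0\in Y$, and take $n=2$. For small $\delta>0$, let the prior be the law of $(a+s,a+2s)$, where $s$ has density $2s/\delta^2$ on $[0,\delta]$. Set
\[
V(s,x)=\ell(a+s,x_1)+\ell(a+2s,x_2).
\]
Let $m(x)$ be the posterior mean of $s$, and let $\sigma(x)=\partial_sV(m(x),x)$. Inequality \eqref{eq:M} reads $(\sigma(x)-\sigma(x'))(m(x)-m(x'))\leqslant0$. Letting $x'$ tend to $x=(x_0,x_0)$ along a direction $\xi\in\R^2$ gives
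\[
\ip{\nabla\sigma(x)}\xi\ip{\nabla m(x)}\xi\leqslant0.
\]
Since this holds for every $\xi$, the two gradients are linearly dependent.

Write $g=\partial_x\ell(\cdot,x_0)$, $g_1(s)=g(a+s)$ and $g_2(s)=g(a+2s)$. At the point $x$, we have
\[
\partial_{x_i}m=-\frac1\epsilon\Cov(s,g_i(s)),\qquad\partial_{x_i}\sigma=g_i'(m)+\partial_s^2V(m,x)\,\partial_{x_i}m.
\]
Linear dependence therefore gives
\begin{equation}\label{eq:det}
g_1'(m)\Cov(s,g_2(s))-g_2'(m)\Cov(s,g_1(s))=0.
\end{equation}
Let $\mu_k$ be the $k$th central moment of $s$ under the posterior distribution. By Taylor's formula,
\[
\Cov(s,g_i(s))=g_i'(m)\mu_2+\tfrac12g_i''(m)\mu_3+O(\delta^4).
\]
As $\delta\to0$, the posterior density of $s/\delta$ converges uniformly to the density $2r$ on $[0,1]$, whose third central moment is $-1/135$. Thus $\mu_3/\delta^3\to-1/135$. The terms in $\mu_2$ cancel in \eqref{eq:det}. Dividing by $\delta^3$ and letting $\delta\to0$, we obtain
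\[
0=g_1'(0)g_2''(0)-g_2'(0)g_1''(0)=2g'(a)g''(a).
\]
Since $g'(a)\neq0$ by \eqref{eq:nondeg}, we get $g''(a)=0$. The points $a$ and $x_0$ were arbitrary, so $\partial_u^2\ell$ does not depend on $x$. It follows that $\ell(u,x)=h(u)-T(x)u+c(x)$ with smooth $h$, $T$ and $c$. By \eqref{eq:nondeg}, $h''>0$ and $T'\neq0$.

\smallskip
Step 3. We show that $\ln h''$ is convex. Fix $a\in I$, $x_0\in Y$, and $\delta>0$ with $[a-\delta,a+\delta]\subset I$. For an integer $n$, put $N=n/\epsilon$. Let the prior be the law of the constant image $(a+s,\dots,a+s)$, where $s$ has density proportional to $e^{N(h'(a)-T(x_0))s}$ on $[-\delta,\delta]$. For constant data $(y,\dots,y)$, the posterior density of $s$ is proportional to
\[
\exp\left(-N\left[h(a+s)-h'(a)s-(T(y)-T(x_0))s\right]\right).
\]
Its mean $m(y)$ satisfies $m'(y)=NT'(y)\Var(s)$. The infinitesimal form of \eqref{eq:M} is $(h''(a+m)m'-T')m'\leqslant0$, that is,
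\begin{equation}\label{eq:oneD}
Nh''(a+m)\Var(s)\leqslant1.
\end{equation}

Set $y=x_0$ and let $n\to+\infty$. We write
\[
h_k=h^{(k)}(a),\qquad z=\sqrt{Nh_2}\,s,\qquad b_3=\frac{h_3}{6h_2^{3/2}\sqrt N},\qquad b_4=\frac{h_4}{24h_2^2N}.
\]
The function $h(a+s)-h'(a)s$ has a unique and nondegenerate minimum at $s=0$, so Laplace's method applies. Up to errors $o(1/N)$, the moments of $z$ are those of the normalized weight
\[
e^{-z^2/2}\left(1-b_3z^3-b_4z^4+\tfrac12b_3^2z^6\right).
\]
This gives $\E z=-3b_3+o(1/N)$ and $\E z^2=1-12b_4+45b_3^2+o(1/N)$. Consequently,
\[
m=-\frac{h_3}{2h_2^2N}+o(1/N),\qquad Nh_2\Var(s)=1+\frac1N\left(\frac{h_3^2}{h_2^3}-\frac{h_4}{2h_2^2}\right)+o(1/N),
\]
and hence
\[
Nh''(a+m)\Var(s)=1-\frac{h_2h_4-h_3^2}{2h_2^3N}+o(1/N).
\]
Comparison with \eqref{eq:oneD} shows that $(\ln h'')''(a)=(h_2h_4-h_3^2)/h_2^2\geqslant0$. \qed

\section{Proof of Theorem~\ref{thm:logit}}\label{app:logit}

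Step 1. We use the multinomial--Poisson transformation \cite{Baker}. Introduce one real variable $\lambda_j$ for each observation, and set
\[
\widehat H(u,\lambda)=\sum_j\sum_{i=1}^{k_j}e^{\lambda_j+\eta_{ji}(u)}.
\]
This function is a sum of exponentials of affine functions, so it has a log-convex Hessian. Consider the probability density proportional to
\[
\exp\Big(-\widehat H(u,\lambda)+\sum_jN_j\lambda_j-G(u)\Big).
\]
It is $\widehat H$-log-concave. Since $\int_\R\exp(N\lambda-be^\lambda)\,d\lambda=\Gamma(N)b^{-N}$ for $b>0$, its marginal in $u$ is \eqref{eq:logit_post}. Given $u$, the variable $e^{\lambda_j+\lse(\eta_j(u))}$ has the Gamma distribution with shape $N_j$ and unit scale. Therefore
\[
\bar\lambda_j=\E\lambda_j=\psi(N_j)-\E\lse(\eta_j(u)).
\]

Let $\widehat\Sigma$ be the covariance of $(u,\lambda)$. The Schur complement formula and Theorem~\ref{thm:cov}(ii) give, for every $\xi\in\Rn$,
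\begin{align*}
\ip{\Cov(u)^{-1}\xi}\xi&=\min_\zeta\ip{\widehat\Sigma^{-1}(\xi,\zeta)}{(\xi,\zeta)}\\
&\geqslant\sum_j\min_{\zeta_j\in\R}\sum_{i=1}^{k_j}e^{\bar\lambda_j+\eta_{ji}(\bar u)}\left(\zeta_j+(A_j\xi)_i\right)^2\\
&=\sum_je^{\bar\lambda_j+\lse(\eta_j(\bar u))}\ip{\nabla^2\lse(\eta_j(\bar u))A_j\xi}{A_j\xi}.
\end{align*}
The last equality holds because $\ip{\nabla^2\lse(\eta)y}y$ is the variance of the entries $y_i$ under the probabilities $e^{\eta_i-\lse(\eta)}$. To obtain \eqref{eq:logit}, it remains to prove that
\begin{equation}\label{eq:gap}
\E\lse(\eta_j(u))-\lse(\eta_j(\bar u))\leqslant\frac{k_j-1}{N_j}.
\end{equation}

\smallskip
Step 2. Fix $j$ and omit it from the notation. We can write $\lse(\eta)=\eta_k+\phi(w)$, where $w=(\eta_i-\eta_k)_{i<k}$ and $\phi$ is convex. The left-hand side of \eqref{eq:gap} equals $\E\phi(w)-\phi(\bar w)$, where $\bar w=\E w$. The vector $w$ is an affine function of $u$, and its range has some dimension $d\leqslant k-1$. There is nothing to prove if $d=0$.

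Otherwise, we integrate \eqref{eq:logit_post} over the fibers of $u\mapsto w$. The factor $e^{-N\phi(w)}$ is constant on each fiber, and the remaining factor is log-concave. By Pr\'ekopa's theorem, $w$ has a density $e^{-V}$ on its range, where $V=N\phi+\widetilde G$ and $\widetilde G$ is convex. We now use a standard dilation argument. For $0<s<1$, the convexity of $V$ and a change of variables give
\[
\E e^{(1-s)(V(w)-V(\bar w))}\leqslant\E e^{V(w)-V(\bar w+s(w-\bar w))}\leqslant s^{-d}.
\]
By Jensen's inequality, $\E V(w)-V(\bar w)\leqslant d\ln(1/s)/(1-s)$, and the right-hand side tends to $d$ as $s\to1$. Since $\E\widetilde G(w)\geqslant\widetilde G(\bar w)$, we conclude that $N(\E\phi(w)-\phi(\bar w))\leqslant d$. This proves \eqref{eq:gap} and \eqref{eq:logit}.

\smallskip
Step 3. Logistic regression is the case $N_j=1$, $k_j=2$ and $\eta_j(u)=(\ip{a_j}u,0)$. Since $\psi(1)=-\gamma$, inequality \eqref{eq:logit} becomes \eqref{eq:binary}.

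For the lower bound on the constant, take $n=1$, a single positive response with covariate $1$, and the prior proportional to $e^{-u/2}$ on $[-M,M]$. The posterior density is proportional to $1/\cosh(u/2)$ on this interval. Its mean is zero, where the Fisher information is $1/4$, and its variance tends to $\pi^2$ as $M\to+\infty$. \qed

\end{document}
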